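\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof for Sobolev differentiable flows]{A short proof of Sobolev differentiability for flows of SDEs with super-linear growth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xie and Zhang on the well-posedness, Sobolev differentiability, strong Feller property and irreducibility of SDEs with irregular coefficients of super-linear growth. It uses It\^o's formula, Krylov's $L^{d+1}$-estimate and textbook facts about weak solutions. It needs no parabolic regularity theory, Zvonkin transformation, maximal function or change of measure. Several hypotheses of the original theorem turn out to be unnecessary.
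\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $W$ be an $m$-dimensional Brownian motion on a complete probability space, and let $b:\R_+\times\R^d\to\R^d$ and $\sigma:\R_+\times\R^d\to\R^d\otimes\R^m$ be Borel functions. We study the dependence on $x\in\R^d$ of the solution to
\begin{equation}\label{sde}
\dif X_t(x)=b(t,X_t(x))\,\dif t+\sigma(t,X_t(x))\,\dif W_t,\qquad X_0(x)=x.
\end{equation}
For Lipschitz coefficients this belongs to the classical theory of stochastic flows \cite{Ku}. Nondegenerate noise allows much rougher coefficients. With additive noise, Krylov and R\"ockner \cite{KR} constructed strong solutions for integrable drifts, and Sobolev differentiability in $x$ was proved in \cite{FF} and, for bounded drifts, in \cite{MNP}. With multiplicative noise, Zhang \cite{Zh11,Zh16} treated bounded, uniformly elliptic $\sigma$ with integrable gradient, while Li \cite{Li} and Chen and Li \cite{CL} allowed the derivatives of the coefficients to grow at infinity.

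The main theorem of Xie and Zhang \cite[Theorem 1.2]{XZ16} combines local irregularity with super-linear growth. Its proof imports local well-posedness, the strong Feller property and a refined Krylov estimate from \cite{Zh11,Zh16}, and so rests on the $L^q$-theory of parabolic equations and on Zvonkin's transformation. It then uses maximal functions and Novikov's criterion to estimate $X_t(x)-X_t(y)$, a characterization of Sobolev random fields to differentiate, and Girsanov's theorem for irreducibility. Later work has reached other classes of coefficients, again through PDE estimates: see \cite{XZ20,XXZZ,Ye} for flows with singular drifts and \cite{LT,XXZ} for the regularity of the semigroup.

In this paper we prove the theorem without these tools. Write $\rho(x):=1+|x|^2$ and $B_R:=\{x:|x|<R\}$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. Our assumptions are as follows.

\begin{enumerate}[\bf ({A}1)]
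\item {\bf (Local bounds)} For each $R>0$ there is $\delta_R>0$ such that for all $t\geq0$, $x\in B_R$ and $\xi\in\R^d$,
\[
|b(t,x)|+\|\sigma(t,x)\|\leq\delta_R^{-1},\qquad |\sigma(t,x)^*\xi|^2\geq\delta_R|\xi|^2 .
\]
\item {\bf (Coercivity and monotonicity)} There is $\alpha\in[0,1]$ with the following property. For each $\kappa>0$ there are $C_\kappa\geq0$ and a nonnegative Borel function $F_\kappa\in L^{d+1}_{loc}(\R_+\times\R^d)$ such that for all $t,x,y$,
\begin{gather}
\ip{x}{b(t,x)}+\kappa\rho(x)^\alpha\|\sigma(t,x)\|^2\leq C_\kappa\rho(x),\label{coer}\\
\ip{x-y}{b(t,x)-b(t,y)}+\kappa\|\sigma(t,x)-\sigma(t,y)\|^2\leq|x-y|^2\big(F_\kappa(t,x)+F_\kappa(t,y)\big),\label{mono}\\
F_\kappa(t,x)\leq K_0\,\ell(x)\quad\text{if }|x|\geq R_0.\label{tail}
\end{gather}
Here $\ell:=\rho^{\alpha'}$ for some $\alpha'\in[0,\alpha)$ if $\alpha>0$, and $\ell:=\log\rho$ if $\alpha=0$. The constants $K_0,R_0,\alpha'$ may depend on $\kappa$.
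\end{enumerate}

For $\gamma>0$ put
\[
\Theta_\gamma(x):=1_{\alpha>0}\,\e^{\rho(x)^\alpha}+1_{\alpha=0}\,\rho(x)^\gamma .
\]

\begin{theorem}\label{main}
Assume {\bf (A1)} and {\bf (A2)}. For each $x$, equation \eqref{sde} has a pathwise unique global strong solution, and the solutions can be chosen jointly continuous in $(t,x)$. They have the following properties.
\begin{enumerate}[\bf (A)]
\item Almost surely, $X_t(\cdot)\in W^{1,p}_{loc}(\R^d;\R^d)$ for all $t\geq0$ and $p\in[1,\infty)$.
\item For $T>0$ and $p\geq1$ there are $C,\gamma>0$ such that, for the version of the weak gradient fixed in \eqref{version},
\[
\E\sup_{t\in[0,T]}|\nabla X_t(x)|^p\leq C\,\Theta_\gamma(x),\qquad x\in\R^d.
\]
\item For $t>0$ and bounded Borel $f$, the function $x\mapsto\E f(X_t(x))$ is continuous.
\item For $t>0$, $x\in\R^d$ and nonempty open $O\subset\R^d$, we have $\PP(X_t(x)\in O)>0$.
\end{enumerate}
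\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{XZ16}. The hypotheses there are {\bf (A2)} with $F_\kappa\in L^{q'}_{loc}$ for some $q'>d+1$, together with the following:
\begin{itemize}
\item exponential or polynomial bounds on $|b|$, $\|\sigma\|$ and the ellipticity constant, which imply {\bf (A1)};
\item local uniform continuity of $\sigma$ in $x$, and $b,\nabla\sigma\in L^q_{loc}$ for some $q>d+2$.
\end{itemize}
Under them, $\sup_t\E|\nabla X_t(x)|^p$ is bounded as in {\bf (B)}. To move the essential supremum inside the expectation, \cite{XZ16} adds a two-point condition on $\sigma$ alone. Our {\bf (B)} gives both estimates without it.

Ellipticity is written in \cite{XZ16} as a lower bound on $|\sigma\xi|$, but it is used as a lower bound on $\sigma\sigma^*$, and we read it that way. The two readings agree for $m=d$, and for $m<d$ a constant $\sigma$ with $b=0$ would violate {\bf (D)}.

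We do not reprove the other two theorems of \cite{XZ16}. Theorem 1.1 there is the characterization mentioned above, which we bypass. Theorem 1.7 there, on locally unbounded drifts, is reduced in that paper to its Theorem 1.2 by a change of variables.
\end{remark}

The proof is short for four reasons.
\begin{enumerate}[(i)]
\item By \eqref{mono}, a discounted power of $|X_t(x)-X_t(y)|$ is a supermartingale. This one fact gives pathwise uniqueness, hence strong existence, and also a two-point estimate uniform in time. Joint continuity, {\bf (A)} and {\bf (B)} all follow from that estimate.
\item The weight $F_\kappa$ can be singular only in a fixed ball. Krylov's estimate for a cutoff of $X$ controls the time spent there, uniformly in the starting point. Outside the ball, the Lyapunov function absorbs $F_\kappa$. No global Krylov estimate is needed.
\item The Markov property writes $\E f(X_t(x))$ as an occupation integral. The same Krylov estimate then turns continuity of the flow into {\bf (C)}.
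\item A polynomial barrier in a tube gives {\bf (D)}.
\end{enumerate}

The individual devices are known, and our contribution is to show that they suffice. From \cite{XZ16} we keep the plan of estimating two-point moments, the function $\exp\{\e^{-\lambda t}\rho^\alpha\}$, and the use of Khasminskii's lemma \cite{Kh} after splitting $F_\kappa$ at a ball. The argument in (i) is a special case of Scheutzow's stochastic Gronwall lemma \cite{Sc}, which is applied to singular SDEs in \cite{XZ20}. Its combination with exponential Lyapunov functions is developed in \cite{HHM}, following \cite{CHJ}; these are the works closest to our two-point estimate. Pathwise uniqueness from integrable weights and a priori density bounds appears in \cite{RZ,CJ,Gr}. The time average in (iii) goes back to Stroock and Varadhan \cite[Chapter 7]{SV}. The barrier in (iv) is the usual one for the parabolic strong maximum principle \cite[Chapter II]{Lb}.

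\begin{example}
Let $d=m=1$, $b(x)=-\operatorname{sgn}(x)(|x|\wedge1)^{1/4}$ and $\sigma(x)=1+(|x|\wedge1)^{2/3}$. For each $\kappa$, the function $b'+\kappa|\sigma'|^2$ is bounded above, so \eqref{mono} holds with a constant $F_\kappa$ by the Cauchy--Schwarz inequality. Thus Theorem \ref{main} applies with $\alpha=0$. The hypotheses of \cite{XZ16} fail, since $\sigma'\notin L^3_{loc}$.
\end{example}

Section 2 states the results we quote and proves a lemma on difference quotients. Section 3 proves Theorem \ref{main}. The letter $C$ stands for constants that may vary from line to line.

\section{Preliminaries}

Besides elementary stochastic calculus and Kolmogorov's continuity criterion, we use four textbook results.

\begin{enumerate}[\bf (F1)]
\item {\bf (Krylov's estimate)} Let $\xi_t=\xi_0+\int_0^t\beta_s\,\dif s+\int_0^t\Sigma_s\,\dif W_s$ be an It\^o process in $\R^d$, with $\xi_0$ nonrandom and $|\beta|+\|\Sigma\|\leq L$. Then for all Borel $g\geq0$,
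\[
\E\int_0^T\big(\det\Sigma_t\Sigma_t^*\big)^{\frac1{d+1}}g(t,\xi_t)\,\dif t\leq N(d,L,T)\,\|g\|_{L^{d+1}([0,T]\times\R^d)} .
\]
See \cite[Sections 2.2--2.3]{Kr} or \cite[Lemma 3.1]{GM}.

\item {\bf (Weak existence)} An SDE with bounded Borel coefficients and uniformly positive definite $\sigma\sigma^*$ has a weak solution from every initial point. See \cite[Theorem 2.6.1]{Kr}; weak existence depends on $\sigma$ only through $\sigma\sigma^*$.

\item {\bf (Yamada--Watanabe theorem)} For an SDE whose coefficients are progressive functionals of the path, weak existence and pathwise uniqueness from every initial point imply strong existence and uniqueness in law. See \cite[Chapter 21]{Ka}.

\item {\bf (Markov property)} Suppose that an SDE with locally bounded Borel coefficients has a weak solution, unique in law, from every initial time and point $(s,x)$. Then these laws depend measurably on $(s,x)$ and form a Markov family. See \cite[Chapter 21]{Ka}, applied to $(t,X_t)$, or \cite[Chapters 6 and 10]{SV}.
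\end{enumerate}

Let $e_1,\dots,e_d$ be the standard basis. For a continuous function $u$ on $\R^d$ we set
\begin{equation}\label{version}
\partial_iu(x):=\lim_{n\to\infty}n\big(u(x+e_i/n)-u(x)\big)
\end{equation}
where a finite limit exists, and $\partial_iu(x):=0$ elsewhere. If $u\in W^{1,1}_{loc}$, then $u$ is absolutely continuous on almost every line parallel to $e_i$, so \eqref{version} is a version of its weak derivative. For a continuous random field $u_t(x)$, this version is jointly measurable in $(t,x,\omega)$. Its supremum over $t$ is then measurable, because the probability space is complete.

\begin{lemma}\label{dq}
Let $p>1$, and let $u_t(x)$ be an $\R^d$-valued random field, continuous on $[0,T]\times\R^d$. Suppose that for some continuous function $g$,
\[
\E\sup_{t\leq T}|u_t(x)-u_t(y)|^p\leq|x-y|^p\big(g(x)+g(y)\big),\qquad x,y\in\R^d.
\]
Then almost surely $u_t\in W^{1,p}_{loc}$ for all $t\leq T$, and $\E\sup_{t\leq T}|\partial_iu_t(x)|^p\leq2g(x)$ for all $x$ and $i$.
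\end{lemma}

\begin{proof}
Fix $i$ and put $G_n(x):=\sup_{t\leq T}n|u_t(x+e_i/n)-u_t(x)|$, so that $\E G_n(x)^p\leq g(x)+g(x+e_i/n)$. By Fatou's lemma, almost surely
\[
\liminf_{n\to\infty}\int_{B_R}G_n(x)^p\,\dif x<\infty\qquad\text{for all }R\in\N.
\]
On this event, the difference quotients of every $u_t$ are bounded in $L^p(B_R)$ along a subsequence. They converge to the distributional derivative of $u_t$, which therefore lies in $L^p(B_R)$. Finally, $\sup_t|\partial_iu_t(x)|\leq\liminf_nG_n(x)$ by \eqref{version}, and Fatou's lemma gives the bound.
\end{proof}

\section{Proof of Theorem \ref{main}}

We assume {\bf (A1)} and {\bf (A2)} throughout, and write $\sL_t:=\ip{b}{\nabla}+\frac12\operatorname{tr}(\sigma\sigma^*\nabla^2)$. A \emph{stopped solution from $x$} is a continuous adapted process $X$ together with a stopping time $\tau\leq\infty$, on any filtered space carrying a Brownian motion $W$, such that
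\[
X_t=x+\int_0^{t\wedge\tau}b(s,X_s)\,\dif s+\int_0^{t\wedge\tau}\sigma(s,X_s)\,\dif W_s,\qquad t\geq0.
\]
We begin with three a priori estimates. The constant in the first does not depend on the starting point.

\begin{lemma}\label{occ}
For $T,R>0$ there is $N_{T,R}$, depending only on $d,T,R,\delta_R,\delta_{R+1}$, such that for every stopped solution and all Borel $g\geq0$,
\[
\E\int_0^{T\wedge\tau}g(t,X_t)1_{B_R}(X_t)\,\dif t\leq N_{T,R}\,\|g\|_{L^{d+1}([0,T]\times B_R)} .
\]
\end{lemma}

\begin{proof}
Take $\psi\in C_c^\infty(B_{R+1};\R^d)$ with $\psi(z)=z$ on $B_R$. By It\^o's formula, $\xi_t:=\psi(X_t)$ is an It\^o process with coefficients
\[
\beta_t=1_{t<\tau}\sL_t\psi(X_t),\qquad\Sigma_t=1_{t<\tau}\nabla\psi(X_t)\sigma(t,X_t),
\]
which are bounded in terms of $\psi$ and $\delta_{R+1}$. When $t<\tau$ and $X_t\in B_R$, we have $\xi_t=X_t$ and $\det\Sigma_t\Sigma_t^*\geq\delta_R^d$. Now apply {\bf (F1)} to $g1_{B_R}$.
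\end{proof}

The second estimate controls both the size of the solution and the outer part of $F_\kappa$.

\begin{lemma}\label{lyap}
Let $T>0$, $K\geq0$, and let $\ell$ be as in {\bf (A2)}. There are $C,\gamma,\eta>0$ such that for all $x$ and every stopped solution from $x$,
\[
\E\Big[\rho(X_{T\wedge\tau})^\eta\exp\Big\{K\int_0^{T\wedge\tau}\ell(X_t)\,\dif t\Big\}\Big]\leq C\,\Theta_\gamma(x).
\]
\end{lemma}

\begin{proof}
Put $(h,c):=(\rho^\alpha,\alpha)$ if $\alpha>0$, and $(h,c):=(\log\rho,1)$ if $\alpha=0$. In both cases $h$ is a concave function of $\rho$, and
\[
\nabla h=2c\rho^{\alpha-1}x,\qquad\nabla^2h\leq2c\rho^{\alpha-1}I,\qquad h\geq c\log\rho .
\]
Hence for $0<\theta\leq\kappa-1$, by \eqref{coer} and $c\leq1$,
\begin{equation}\label{Lh}
\e^{-\theta h}\sL_t\e^{\theta h}\leq2c\theta\rho^{\alpha-1}\Big(\ip{x}{b}+\big(\tfrac12+\theta\big)\rho^\alpha\|\sigma\|^2\Big)\leq2\theta C_\kappa\rho^\alpha .
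\end{equation}
We choose a positive function $\theta(t)$ on $[0,T]$ so that $V(t,x):=\e^{\theta(t)h(x)}$ satisfies
\begin{equation}\label{LV}
(\partial_t+\sL_t)V\leq(C-K\ell)V .
\end{equation}
\begin{itemize}
\item If $\alpha>0$, take $\kappa=2$ and $\theta(t)=\e^{-\lambda t}$ with $\lambda=2C_\kappa+1$. By \eqref{Lh}, $(\partial_t+\sL_t)V\leq-\e^{-\lambda T}\rho^\alpha V$. This gives \eqref{LV}, because $\alpha'<\alpha$.
\item If $\alpha=0$, take $\theta(t)=1+K(T-t)$ and $\kappa=\theta(0)+1$. Then $\partial_tV=-K\ell V$, and $\sL_tV\leq CV$ by \eqref{Lh}.
\end{itemize}
By \eqref{LV}, the process $V(t,X_t)\exp\{\int_0^t(K\ell(X_s)-C)\,\dif s\}$, stopped at $T\wedge\tau$, is a positive local supermartingale, hence a supermartingale. The claim follows, since $V(0,\cdot)=\Theta_\gamma$ with $\gamma=\theta(0)$, and $V\geq\rho^\eta$ with $\eta=c\,\theta(T)$.
\end{proof}

The third estimate compares two solutions.

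\begin{lemma}\label{two}
Let $X,Y$ be stopped solutions from $x,y$, with the same $W$ and $\tau$. Let $p\geq1$ and
\[
A_t:=\int_0^{t\wedge\tau}\big(F_{2p}(s,X_s)+F_{2p}(s,Y_s)\big)\,\dif s .
\]
Then almost surely $A_t<\infty$ for all $t$, and
\[
\E\sup_{t\geq0}\e^{-2pA_t}|X_t-Y_t|^{2p}\leq2|x-y|^{2p}.
\]
In particular, $X=Y$ if $x=y$.
\end{lemma}

\begin{proof}
Each path is bounded on $[0,t]$, so Lemma \ref{occ}, applied for all $R\in\N$, shows that $A_t<\infty$. Put $Z:=X-Y$ and $r:=4p$. By It\^o's formula, the drift of $|Z_t|^r$ for $t<\tau$ is at most
\[
r|Z_t|^{r-2}\Big(\ip{Z_t}{b(t,X_t)-b(t,Y_t)}+\tfrac{r-1}2\|\sigma(t,X_t)-\sigma(t,Y_t)\|^2\Big).
\]
By \eqref{mono} with $\kappa=2p$, this is at most $r|Z_t|^r\,\dif A_t/\dif t$. So $M_t:=\e^{-rA_t}|Z_t|^r$ is a nonnegative local supermartingale, and $\PP(\sup_tM_t>\lambda)\leq M_0/\lambda$ for $\lambda>0$. Therefore
\[
\E\sup_tM_t^{1/2}\leq\int_0^\infty\min\{1,M_0/v^2\}\,\dif v=2M_0^{1/2}.\qedhere
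\]
\end{proof}

These estimates already yield well-posedness.

\begin{lemma}\label{wp}
For each $x$, equation \eqref{sde} has a pathwise unique global strong solution. For $T>0$ there are $C,\gamma,\eta>0$ such that
\begin{equation}\label{exit}
\PP\Big(\sup_{t\leq T}|X_t(x)|\geq n\Big)\leq C\,\Theta_\gamma(x)\,n^{-2\eta},\qquad x\in\R^d,\ n\in\N.
\end{equation}
\end{lemma}

\begin{proof}
For a continuous path $w$ let $\tau_n(w):=\inf\{t:|w_t|\geq n\}$, and consider the equation
\begin{equation}\label{En}
\dif X_t=1_{t<\tau_n(X)}\big(b(t,X_t)\,\dif t+\sigma(t,X_t)\,\dif W_t\big),\qquad X_0=x.
\end{equation}
To get a weak solution, replace $(b,\sigma)$ outside $B_n$ by the constant pair $(0,\sigma(0,0))$, apply {\bf (F2)}, and stop at $\tau_n$. Two solutions $X,Y$ with the same $W$ agree up to $\tau_n(X)\wedge\tau_n(Y)$, by Lemma \ref{two}. Hence $\tau_n(X)=\tau_n(Y)$ and $X=Y$. By {\bf (F3)}, equation \eqref{En} has a unique strong solution $X^n$.

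By uniqueness, $X^{n+1}$ stopped at $\tau_n(X^{n+1})$ equals $X^n$. Lemma \ref{lyap} with $K=0$ gives
\[
\PP(\tau_n(X^n)\leq T)\leq C\,\Theta_\gamma(x)\,n^{-2\eta}.
\]
Thus $\tau_n(X^n)\uparrow\infty$ almost surely, and the $X^n$ define a global strong solution satisfying \eqref{exit}. Pathwise uniqueness follows from Lemma \ref{two} with $\tau=\infty$.
\end{proof}

Our assumptions are invariant under time shifts. So there is also a unique solution $X_{s,t}(x)$, $t\geq s$, starting from $x$ at time $s$, and Lemma \ref{occ} applies to it with the same constant. By {\bf (F3)} and {\bf (F4)}, the laws of these solutions form a measurable Markov family. This lets us bound the exponential moments of $F_\kappa$.

\begin{lemma}\label{expo}
For $T,K,\kappa>0$ there are $C,\gamma>0$ such that for all $x$,
\[
\E\exp\Big\{K\int_0^TF_\kappa(t,X_t(x))\,\dif t\Big\}\leq C\,\Theta_\gamma(x).
\]
\end{lemma}

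\begin{proof}
Choose $L>0$ so large that $g:=2K(F_\kappa-L)^+1_{B_{R_0}}$ satisfies
\[
N_{T,R_0}\|g\|_{L^{d+1}([0,T]\times B_{R_0})}\leq\tfrac12 .
\]
By \eqref{tail}, $KF_\kappa\leq\frac12g+KL+KK_0\ell$. In view of the Cauchy--Schwarz inequality, Lemma \ref{lyap} and $\Theta_\gamma\geq1$, it suffices to show that
\[
u(s,x):=\E\exp\Big\{\int_s^Tg(t,X_{s,t}(x))\,\dif t\Big\}\leq2,\qquad s\leq T,\ x\in\R^d.
\]
This is Khasminskii's argument. By monotone convergence we may assume that $g$, and hence $u$, is bounded. The identity $\e^{\int_s^Tg_r\dif r}=1+\int_s^Tg_t\,\e^{\int_t^Tg_r\dif r}\,\dif t$, the Markov property and Lemma \ref{occ} give
\[
u(s,x)=1+\E\int_s^T(gu)(t,X_{s,t}(x))\,\dif t\leq1+\tfrac12\sup u .
\]
Hence $\sup u\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness were shown in Lemma \ref{wp}. Fix $T>0$ and $p>1$. Apply the Cauchy--Schwarz inequality and Lemma \ref{two}, and then the Cauchy--Schwarz inequality and Lemma \ref{expo} with $K=4p$. This gives
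\begin{equation}\label{key}
\begin{aligned}
\E\sup_{t\leq T}|X_t(x)-X_t(y)|^p
&\leq\Big(\E\sup_{t\leq T}\e^{-2pA_t}|X_t(x)-X_t(y)|^{2p}\Big)^{1/2}\big(\E\e^{2pA_T}\big)^{1/2}\\
&\leq C|x-y|^p\big(\Theta_\gamma(x)\Theta_\gamma(y)\big)^{1/4}\\
&\leq C|x-y|^p\big(\Theta_\gamma(x)+\Theta_\gamma(y)\big).
\end{aligned}
\end{equation}
Take $p>d$ and apply Kolmogorov's criterion to the $C([0,T];\R^d)$-valued field $x\mapsto X_\cdot(x)$, for each $T\in\N$. We obtain a version that is continuous in $(t,x)$, which we fix from now on.

\medskip
\noindent{\bf (A)} and {\bf (B)} These follow from \eqref{key} and Lemma \ref{dq}. For {\bf (A)}, let $T$ and $p$ run through the integers greater than $1$. The case $p=1$ of {\bf (B)} follows from the case $p=2$.

\medskip
\noindent{\bf (C)} We may assume $|f|\leq1$. For a bounded Borel function $v$ on $[0,t]\times\R^d$, put
\[
I_v(x):=\E\int_0^tv(s,X_s(x))\,\dif s .
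\]
If $v$ is continuous, so is $I_v$, by dominated convergence. Now let $u(s,z):=\E f(X_{s,t}(z))$, a Borel function with $|u|\leq1$. The Markov property gives $\E u(s,X_s(x))=\E f(X_t(x))$ for every $s\leq t$, so
\[
I_u(x)=t\,\E f(X_t(x)).
\]
For continuous $v$ with $|v|\leq1$, Lemma \ref{occ} and \eqref{exit} yield
\[
|I_u(x)-I_v(x)|\leq N_{t,n}\|u-v\|_{L^{d+1}([0,t]\times B_n)}+2tC\,\Theta_\gamma(x)\,n^{-2\eta}.
\]
Choosing first $n$ and then $v$, we make the right side as small as we like, uniformly for $x$ in a given ball. Thus $I_u$ is a locally uniform limit of continuous functions.

\medskip
\noindent{\bf (D)} Choose $y$ and $\eps>0$ with $\{z:|z-y|<\eps\}\subset O$. Put $a:=(y-x)/t$ and
\[
\zeta_s:=X_s(x)-x-sa,\qquad w_s:=\eps^2-|\zeta_s|^2,\qquad\tau:=\inf\{s:w_s=0\}.
\]
For $s<t\wedge\tau$ we have $w_s>0$, and $X_s(x)$ stays in $B_R$ with $R:=|x|+|y|+\eps$. For such $s$, It\^o's formula and {\bf (A1)} show that the drift of $w_s^2$ is
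\[
-2w_s\big(2\ip{\zeta_s}{b-a}+\|\sigma\|^2\big)+4|\sigma^*\zeta_s|^2\ \geq\ -Cw_s+4\delta_R(\eps^2-w_s)\ \geq\ -Kw_s^2,
\]
where $b,\sigma$ are evaluated at $(s,X_s(x))$ and $K:=(C+4\delta_R)^2/(16\delta_R\eps^2)$. Hence $\e^{K(s\wedge\tau)}w_{s\wedge\tau}^2$ is a bounded submartingale on $[0,t]$. It starts at $\eps^4$ and vanishes at time $t$ on $\{\tau\leq t\}$, so
\[
\eps^4\leq\e^{Kt}\eps^4\,\PP(\tau>t).
\]
On $\{\tau>t\}$ we have $|X_t(x)-y|<\eps$. Therefore $\PP(X_t(x)\in O)\geq\e^{-Kt}>0$.
\end{proof}

\end{document}
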